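\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title[A Morse inequality and the Upper Bound Theorem]
{A Morse inequality for $h$-vectors and the Upper Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hersh--Novik Upper Bound Theorem for
odd-dimensional simplicial complexes with isolated singularities. It uses one
finite chain complex and a double count, and needs no commutative algebra.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the Upper Bound Theorem of Hersh and
Novik \cite{HN}. Our tool is an inequality of Morse type between $h$-numbers
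and Betti numbers, which we prove directly and apply to the complement of a
vertex star.

We first fix terminology. For a finite simplicial complex $K$, let $f_i(K)$ be
the number of its $i$-dimensional faces, $\chi(K)$ its Euler characteristic,
and $\beta_i(K)$ its reduced Betti numbers over $\Q$ (equivalently, over any
field of characteristic $0$). A $(d-1)$-dimensional complex $K$ is a
\emph{homology manifold} if at every point it has the integral local homology
of $\mathbb{R}^{d-1}$. Equivalently, the link of every nonempty face $G$ has
the homology of a sphere of dimension $d-1-|G|$ \cite[\S63]{Mun}. We write
$C_d(n)$ for the boundary complex of the cyclic $d$-polytope with $n$ vertices.

McMullen \cite{McM} proved that $C_d(n)$ has the most faces of each dimension
among all $d$-polytopes with $n$ vertices. Stanley \cite{St} extended this to
triangulated spheres by means of the face ring. Novik \cite{Nov}, using
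Schenzel's work on Buchsbaum rings \cite{Sch} and algebraic shifting, treated
all odd-dimensional homology manifolds and many even-dimensional ones. Hersh
and Novik obtained their theorem by applying Novik's estimates to vertex links.
Those estimates were later sharpened by Novik and Swartz \cite{NS} through a
theorem on socles of Buchsbaum modules. None of these results is assumed here.
We prove the following statement.

\begin{theorem}\label{main}
Let $\Delta$ be a pure simplicial complex of dimension $2k+1$ with $n$
vertices. Suppose that each vertex link $K$ of $\Delta$ is a homology manifold,
and that either $\chi(K)=2$, or $K$ is orientable and
\begin{equation}\label{betti}
\beta_k(K)\le 2\sum_{i=0}^{k-1}\beta_i(K).
\end{equation}
Then $f_i(\Delta)\le f_i(C_{2k+2}(n))$ for $1\le i\le 2k+1$.
\end{theorem}

In \cite[Theorem 1]{HN} the right-hand side of \eqref{betti} is
$2\beta_{k-1}+2\sum_{i=0}^{k-3}\beta_i$. That hypothesis implies ours, so
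Theorem~\ref{main} contains their theorem.

Apart from basic simplicial homology, we use only Poincar\'e duality and the
neighborliness of cyclic polytopes. The Morse inequality is proved in
Section~\ref{morse}. In Section~\ref{proof} we insert it into McMullen's double
count and deduce Theorem~\ref{main}. Section~\ref{remarks} compares the
argument with earlier ones and gives the sources of its ingredients.

\section{A Morse inequality}\label{morse}

Fix $d\ge1$ and a simplicial complex $K$ whose faces have at most $d$ vertices.
A \emph{relative complex} is a family of faces $\Psi=K\setminus L$, where $L$
is a subcomplex of $K$. We allow $L$ to have no faces at all, so that $\Psi=K$.
The $h$-numbers of $\Psi$ are given by
\begin{equation}\label{hdef}
h(\Psi;t)=\sum_{i=0}^d h_i(\Psi)\,t^i=\sum_{F\in\Psi}t^{|F|}(1-t)^{d-|F|}.
\end{equation}
For the link of a vertex of $K$, we use $d-1$ in place of $d$.

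Let $C(\Psi)$ be the augmented rational chain complex of $K$ modulo that of
$L$, \emph{with a face $F$ placed in degree $|F|$}. Let $b_j(\Psi)$ be the
dimension of its homology in degree $j$. Thus $b_j(K)=\beta_{j-1}(K)$. For
$0\le i\le d$ put
\[
a_i(\Psi)=\frac{h_i(\Psi)}{\binom di},\qquad
u_i(\Psi)=a_i(\Psi)-\sum_{j=0}^i(-1)^{i-j}b_j(\Psi).
\]
For $G\in K$, the family $\Psi_G=\{F\in\Psi: F\supseteq G\}$ is again a
relative complex.

\begin{definition}
We call $\Psi$ \emph{Buchsbaum} if $b_j(\Psi_G)=0$ for all nonempty $G\in K$
and all $j\ne d$.
\end{definition}

Since $b_j(K_G)=\beta_{j-|G|-1}(\lk G)$, a $(d-1)$-dimensional homology
manifold is Buchsbaum. The inequality in the next lemma is known
\cite{NS,MNY}, and the proof adapts a construction of Ayzenberg \cite{Ay1}; see
Section~\ref{remarks}.

\begin{lemma}\label{ineq}
If $\Psi$ is Buchsbaum, then $u_i(\Psi)\ge0$ for $0\le i\le d$.
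\end{lemma}

\begin{proof}
Fix $i$. Label the vertices of $K$ by distinct integers and set
$p_v=(1,v,\dots,v^{d-1})\in\Q^d$. The vectors belonging to any face are
linearly independent. Define
\[
A_G={\textstyle\bigwedge^i}\bigl(\Q^d/\langle p_v:v\in G\rangle\bigr)
\quad (G\in K),
\qquad X=\bigoplus_{G\subseteq F,\ F\in\Psi}A_G .
\]
Write $[F,G,x]$ for the element $x$ of the summand indexed by $(F,G)$, and give
it degree $|F|-|G|$. With $\epsilon(v,S)=(-1)^{|\{w\in S:\,w<v\}|}$, set
\[
D[F,G,x]=\sum_{v\in F\setminus G}\Bigl(\epsilon(v,F)\,[F\setminus v,G,x]
+(-1)^{|F|}\epsilon(v,G)\,[F,G\cup v,\bar x]\Bigr).
\]
Here $\bar x$ is the image of $x$ in $A_{G\cup v}$, and the first term is
omitted if $F\setminus v\notin\Psi$. We have $D^2=0$, because $X$ is the tensor
product of $C(\Psi)$ and the cochain complex $\bigoplus_{G\in K} A_G$, modulo
the subcomplex of summands with $G\not\subseteq F$.

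We filter $X$ in two ways. Recall that if the successive quotients of a finite
filtration have no homology in degree $j$, then neither does the whole complex.

First filter by $|F|$. The quotients are direct sums of the complexes
$X_F=\bigoplus_{G\subseteq F}A_G$, in which only the second term of $D$ remains.
Extend $\{p_v:v\in F\}$ to a basis of $\Q^d$, and regard $F$ as a subset of
this basis. Then $A_G$ has a basis consisting of the wedge products of the
$i$-element subsets $S$ that are disjoint from $G$. Hence $X_F$ splits
according to $S$, and the summand for $S$ is the augmented cochain complex of
the full simplex on $F\setminus S$. This summand is acyclic unless
$F\subseteq S$, in which case it is a single copy of $\Q$ in degree $|F|\le i$.
So the homology of $X_F$ lies in degree $|F|$ and has dimension
$\binom{d-|F|}{i-|F|}$, which is zero for $|F|>i$. It follows that $H_j(X)=0$
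for $j>i$. Taking Euler characteristics,
\begin{equation}\label{euler}
\sum_{j=0}^i(-1)^{i-j}\dim H_j(X)
=\sum_{F\in\Psi}(-1)^{i-|F|}\binom{d-|F|}{i-|F|}=h_i(\Psi).
\end{equation}

Next let $Y\subseteq X$ be the subcomplex of summands with $G\neq\emptyset$,
and filter $Y$ by $|G|$. The quotients are direct sums of the complexes
$C(\Psi_G)\otimes A_G$, with degrees lowered by $|G|$. By hypothesis, such a
complex has homology only in degree $d-|G|$. Moreover, $A_G=0$ if $d-|G|<i$.
Hence $H_j(Y)=0$ for $j<i$. The long exact sequence now shows that
$H_j(X)\to H_j(X/Y)$ is bijective for $j<i$ and surjective for $j=i$. But
$X/Y=C(\Psi)\otimes\bigwedge^i\Q^d$, so \eqref{euler} gives
$h_i(\Psi)\ge\binom di\sum_{j=0}^i(-1)^{i-j}b_j(\Psi)$.
\end{proof}

We now pass to vertex links. As in \cite{HN}, write
$\widetilde h_i(K)=\sum_w h_i(\lk w)$, where $w$ runs over the vertices of $K$.
Parts (ii)--(iv) of the next lemma are familiar identities from \cite{McM},
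\cite{HN} and \cite{Klee}, respectively. We include their short proofs.

\begin{lemma}\label{links}
Let $K$ be a $(d-1)$-dimensional homology manifold, and abbreviate $a_i=a_i(K)$
and $u_i=u_i(K)$. For $0\le i\le d-1$ the following hold.
\begin{itemize}
\item[(i)] $h_i(\lk w)\le\binom di u_i$ for every vertex $w$.
\item[(ii)] $\widetilde h_i(K)=d\binom{d-1}{i}(a_i+a_{i+1})$.
\item[(iii)] $(i+1)f_i(K)=\sum_{j=0}^i\binom{d-1-j}{i-j}\widetilde h_j(K)$.
\item[(iv)] If $d$ is odd, then $a_{d-i}=a_i+(-1)^i(\chi(K)-2)$ and
$\widetilde h_{d-1-i}(K)=\widetilde h_i(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\st w=\{F:F\cup w\in K\}$ and $\Psi=K\setminus\st w$. If $w\in G$,
then $\Psi_G$ has no faces. If $w\notin G$, then $C((\st w)_G)$ is acyclic,
since adding $w$ is a contracting homotopy, and so $b_j(\Psi_G)=b_j(K_G)$ for
all $j$. Thus $\Psi$ is Buchsbaum, and taking $G=\emptyset$ shows that it has
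the same numbers $b_j$ as $K$. Pairing $F$ with $F\cup w$ in \eqref{hdef} gives
$h(\st w;t)=h(\lk w;t)$. Therefore $u_i(\Psi)=u_i-h_i(\lk w)/\binom di$, and
this is nonnegative by Lemma~\ref{ineq}.

(ii) Write $h(t)=h(K;t)$. Counting pairs $w\in F$ and differentiating
\eqref{hdef}, we get
\[
\sum_w h(\lk w;t)=\sum_{F\in K}|F|\,t^{|F|-1}(1-t)^{d-|F|}
=(1-t)h'(t)+d\,h(t).
\]
So $\widetilde h_i(K)=(i+1)h_{i+1}(K)+(d-i)h_i(K)$, which is (ii).

(iii) In the first equality above, substitute $t=s/(1+s)$, multiply by
$(1+s)^{d-1}$, and compare the coefficients of $s^i$.

(iv) The sum $\sum_{F\in K_G}(-1)^{d-|F|}$ equals $1$ for each nonempty face
$G$, by the homology of $\lk G$. For $G=\emptyset$ it equals $\chi(K)-1$. Using
$1=\sum_{G\subseteq F}t^{|G|}(1-t)^{|F|-|G|}$, we find
\begin{align*}
t^dh(1/t)=\sum_{F\in K}(t-1)^{d-|F|}
&=\sum_{G\in K}t^{|G|}(1-t)^{d-|G|}\sum_{F\in K_G}(-1)^{d-|F|}\\
&=h(t)+(\chi(K)-2)(1-t)^d.
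\end{align*}
This proves the first identity for $0\le i\le d$. Adding its instances for $i$
and $i+1$ and applying (ii) gives the second.
\end{proof}

\section{Proof of the Upper Bound Theorem}\label{proof}

For $r>d$ set
\[
\rho_i=\frac{r-d+i}{d-i}\quad(0\le i<d),\qquad
P_i=\rho_0\cdots\rho_{i-1}=\binom{r-d+i-1}{i}\Big/\binom di
\quad(0\le i\le d).
\]
The numbers $\rho_i$ are positive and increasing.

Recall that a complex is \emph{$k$-neighborly} if every set of at most $k$
vertices is a face, and that $C_d(n)$ is $\lfloor d/2\rfloor$-neighborly
\cite[Chapter 0]{Zie}. Let $d=2k+1$, and let $K^\circ$ be a $k$-neighborly
triangulated $2k$-sphere with $r$ vertices. Up to degree $k$, the polynomial
$h(K^\circ;t)$ agrees with
$\sum_j\binom rj t^j(1-t)^{d-j}=(1-t)^{d-r}$. Together with
Lemma~\ref{links}(iv), this gives
\begin{equation}\label{cyclic}
a_i(K^\circ)=P_i\quad(0\le i\le k),\qquad a_{k+1}(K^\circ)=P_k .
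\end{equation}
The next lemma compares an arbitrary homology manifold with these values.

\begin{lemma}\label{bound}
Let $K$ be a $(d-1)$-dimensional homology manifold with at most $r$ vertices,
where $r>d$, and let $B_i=b_1(K)+\dots+b_i(K)$. Then
\[
u_i(K)+B_i\le P_i\qquad(0\le i\le d).
\]
\end{lemma}

\begin{proof}
We omit $K$ from the notation. Since $b_0=0$, we have $u_0=1=P_0$. Now let
$i<d$ and assume the claim for $i$. By Lemma~\ref{ineq}, $u_i\ge0$, so summing
Lemma~\ref{links}(i) over the vertices gives
$\widetilde h_i\le r\binom di u_i$. By Lemma~\ref{links}(ii), this says
$(d-i)(a_i+a_{i+1})\le r\,u_i$. As $a_i+a_{i+1}=u_i+u_{i+1}+b_{i+1}$, we obtain
\begin{equation}\label{rec}
u_{i+1}+b_{i+1}\le\rho_iu_i\le P_{i+1}-\rho_iB_i .
\end{equation}
It remains to check that $\rho_iB_i\ge B_i$. This is clear if $B_i=0$.
Otherwise $i\ge1$ and $\rho_0\cdots\rho_{i-1}=P_i\ge B_i\ge1$. Since the
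$\rho_j$ increase, it follows that $\rho_i\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $k=0$, the hypothesis says that $\Delta$ is a graph with all degrees at most
$2$, so $f_1(\Delta)\le n$. Assume $k\ge1$, and put $d=2k+1$ and $r=n-1$. Let
$K$ be a vertex link of $\Delta$, with invariants $a_i$, $u_i$, $B_i$,
$\beta_i$ and $\chi$. It has at most $r$ vertices, and $r>d$ because each face
of $K$ with $d-1$ vertices lies in two facets.

By Lemma~\ref{bound},
\begin{equation}\label{low}
a_i\le u_i+B_i\le P_i\qquad(0\le i\le k).
\end{equation}
We claim that also
\begin{equation}\label{middle}
a_k+a_{k+1}\le2P_k .
\end{equation}
Lemma~\ref{links}(iv) gives $a_k+a_{k+1}=2a_k+(-1)^k(\chi-2)$. If $\chi=2$, the
claim follows from \eqref{low}. In the other case $K$ is orientable, so by
Poincar\'e duality \cite[\S65]{Mun} its unreduced Betti numbers in dimensions
$j$ and $2k-j$ agree. Hence
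\[
(-1)^k(\chi-2)=\beta_k-2\sum_{j=0}^{k-1}(-1)^{k-1-j}\beta_j
=\beta_k-2(a_k-u_k).
\]
Condition \eqref{betti} reads $\beta_k\le2B_k$. Therefore
$a_k+a_{k+1}=2u_k+\beta_k\le2(u_k+B_k)\le 2P_k$, proving \eqref{middle}.

Let $K^\circ$ be any vertex link of $C_{2k+2}(n)$. It is a $k$-neighborly
$2k$-sphere with $r$ vertices. By \eqref{cyclic}, \eqref{low}, \eqref{middle}
and Lemma~\ref{links}(ii), we have
$\widetilde h_i(K)\le\widetilde h_i(K^\circ)$ for $0\le i\le k$. The symmetry
in Lemma~\ref{links}(iv) extends this to $0\le i\le2k$, and then
Lemma~\ref{links}(iii) yields
\begin{equation}\label{linkbound}
f_i(K)\le f_i(K^\circ)\qquad(0\le i\le2k).
\end{equation}
Both $\Delta$ and $C_{2k+2}(n)$ have $n$ vertices. Summing over them, we get
\[
(i+1)f_i(\Delta)=\sum_v f_{i-1}(\lk_\Delta v)
\le\sum_v f_{i-1}(\lk_{C_{2k+2}(n)}v)=(i+1)f_i(C_{2k+2}(n))
\]
for $1\le i\le 2k+1$.
\end{proof}

The same proof recovers the theorems of Stanley and Novik on spheres and
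manifolds.

\begin{corollary}
Let $K$ be a homology manifold of dimension $d-1\ge1$ with $r$ vertices.
Suppose that $d$ is even, or that $d=2k+1$ and $K$ satisfies one of the two
conditions in Theorem~\ref{main}. Then $f_i(K)\le f_i(C_d(r))$ for all $i$.
\end{corollary}

\begin{proof}
If $d$ is even, the vertex links are homology manifolds of Euler characteristic
$2$, and Theorem~\ref{main} applies. If $d$ is odd, the proof of
\eqref{linkbound} applies with $K^\circ=C_d(r)$.
\end{proof}

\section{Additional remarks}\label{remarks}

\noindent\textbf{1. Comparison with earlier proofs.}
The proof in \cite{HN} quotes Lemma~6.1, Theorem~6.6 and part of the proof of
Theorem~6.7 of \cite{Nov}, and the substance of the argument lies in those
results. The shortest route we know in the later literature replaces algebraic
shifting by the socle theorem of \cite{NS}. It still needs Hochster's formula
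for local cohomology, Schenzel's criterion and formula, and Macaulay's theorem.
Here all of these are replaced by Lemma~\ref{ineq}, applied to $K$ and to
$K\setminus\st w$, and by the induction \eqref{rec}. In particular, no separate
treatment of spheres or Cohen--Macaulay complexes is required.

\medskip
\noindent\textbf{2. Sources of the ingredients.}
For $i<d$, the number $\binom di u_i(K)$ is the usual $h''_i(K)$. Its
nonnegativity is due to Novik and Swartz \cite[\S3]{NS}. The relative version
and Lemma~\ref{links}(i) were obtained by Murai, Novik and Yoshida
\cite[\S3]{MNY} from the theory of Buchsbaum modules.

The closest predecessor of our proof of Lemma~\ref{ineq} is the work of
Ayzenberg \cite{Ay1,Ay2}. He proved that $h''_i\ge0$ using sheaves of exterior
algebras and the spectral sequence of a space with a torus action. The complex
$X$ is a stripped-down relative form of that construction, and the splitting of
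$X_F$ by subsets of a basis has a counterpart in \cite[\S4]{Ay1}. Double
complexes indexed by pairs of faces go back to Zeeman \cite{Zee}. Related
constructions are the skeletal chain complexes of Tay and Whiteley \cite{TW}
and the partition complex of Adiprasito and Yashfe \cite{AY}.

The double count behind \eqref{rec} is McMullen's \cite{McM}. Adiprasito and
Sanyal \cite{AS} developed an algebraic version of it for relative complexes.
Inequality \eqref{rec} can also be derived from the Macaulay-type bounds in
\cite[\S4]{NS}, so we do not claim the relaxed hypothesis \eqref{betti} as new.
Summation over vertex links is the idea of \cite{HN}. What this note
contributes is the short direct proof of Lemma~\ref{ineq} and the reduction of
the whole theorem to it.

\medskip
\noindent\textbf{3. Other fields.}
The argument works over any infinite field, with the $p_v$ chosen as distinct
points of the moment curve. Since field extensions do not change Betti numbers,
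Theorem~\ref{main} remains true when homology manifolds, orientability and
Betti numbers are all taken over an arbitrary field. Over $\Z/2\Z$,
orientability is automatic.

\end{document}
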